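\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}
\title[Green rings via Jordan normal forms]{Green rings of pointed rank one Hopf algebras via Jordan normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 19A22}
\keywords{Green ring, pointed Hopf algebra of rank one, Jordan normal form, Dickson polynomial, Jacobson radical}

\begin{abstract}
Let $H$ be a finite dimensional pointed rank one Hopf algebra of nilpotent type, with group of group-like elements $G$. Wang, Li and Zhang used Nakayama algebras and almost split sequences to present the Green ring $r(H)$ over $r(\kk G)$ by one generator and one relation. We give a short proof that needs only Maschke's theorem and linear algebra. It works over every field in which $|G|$ is invertible. We then recover the Clebsch-Gordan formulas and compute the Jacobson radical of $r(H)$. The radical need not be a principal ideal when $G$ is non-abelian.
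\end{abstract}

\maketitle

\section{\bf Introduction}

The Green ring of a Hopf algebra records how tensor products of its modules decompose. For the Taft algebras these decompositions are due to Cibils \cite{Ci} and Gunnlaugsd\'ottir \cite{Gu}. Chen, Van Oystaeyen and Zhang \cite{CVZ} turned them into a presentation of the Green ring, and Li and Zhang \cite{LZ} did the same for the generalized Taft algebras. Wang, Li and Zhang \cite[Theorem 4.3]{WLZ} extended these results to every finite dimensional pointed rank one Hopf algebra $H$ of nilpotent type:
\begin{equation}\label{main}
r(H)\cong r(\kk G)[z]\big/\big((1+a-z)F_n(a,z)\big).
\end{equation}
Here $G$ is the group of group-like elements, $a$ is the class of a one dimensional module, and $F_n$ is a Dickson polynomial of the second type. Their proof classifies the indecomposable modules by showing that $H$ is a Nakayama algebra, and computes the Auslander-Reiten translate. It then shows that a certain sequence stays almost split after tensoring, and appeals to the uniqueness of almost split sequences.

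More direct calculations are known in neighbouring settings. Huang, Van Oystaeyen, Yang and Zhang \cite{HOYZ} treat pointed tensor categories of finite type. Starting from the list of indecomposable quiver representations, they count the summands of a tensor product and compare dimensions. Sun and Chen \cite{SC} treat weight modules over Hopf-Ore extensions of group algebras. They exhibit cyclic submodules of a tensor product, find their lengths by the $q$-binomial formula, and compare their socles. Sun, Chen and Zhang \cite{SCZ} go beyond weight modules under a condition on the defining character, and classify the indecomposable modules by proving that they are uniserial.

In this paper we prove (\ref{main}) from the definitions in two steps. First, we run the textbook proof of the Jordan normal form with $G$-stable complements. This shows at once that $r(H)$ is free over $r(\kk G)$ on the Jordan blocks $M_1,\dots,M_n$. Second, we observe that $M_2\otimes M_j$ has two generators, killed by powers of the nilpotent generator of $H$ whose exponents add up to the dimension $2j$. This forces the decomposition. We use no Auslander-Reiten theory, uniseriality, self-injectivity, socles or Krull-Schmidt theorem, and we never split a $\kk G$-module into simple ones.

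The closest earlier argument that we know is the first case of the proof of \cite[Theorem 3.3]{SC}, where the parameter $q$ is not a root of unity. The vectors $u$ and $w$ of Proposition \ref{rule} already occur there. The difference is that we map the expected direct sum \emph{onto} the tensor product. No length has to be determined, no sum has to be proved direct, and the projective case needs no separate theory. Computing a Green ring from multiplication by a two dimensional module goes back to Green \cite{Gr}, and our final passage to polynomials follows \cite{CVZ, WLZ}.

In Section 2 we prove the normal form, and in Section 3 the two tensor product rules that we need. In Section 4 we deduce (\ref{main}) and, from it, the general Clebsch-Gordan formulas. Section 5 is an application and plays no part in the proof of (\ref{main}). There we compute the Jacobson radical of $r(H)$ and find that \cite[Theorem 5.4]{WLZ} requires an extra hypothesis.

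Throughout, $G$ is a finite group and $\kk$ is a field in which $|G|\neq0$. This includes the algebraically closed fields of characteristic zero considered in \cite{WLZ}. Modules are finite dimensional left modules, and $\otimes$ is taken over $\kk$. Results of \cite{WLZ} are numbered as in its arXiv text.

\section{\bf Representations and Jordan normal forms}

In this section we describe all $H$-modules in terms of $\kk G$-modules. Fix a central element $g\in G$ and a character $\chi:G\to\kk^\times$ such that $q=\chi(g)$ has order $n\geq2$. The Hopf algebra $H$ is generated by $\kk G$ and an element $y$, with
$$y^n=0,\qquad yh=\chi(h)hy,\qquad \Delta(y)=y\otimes g+1\otimes y,\qquad \Delta(h)=h\otimes h$$
for $h\in G$. These are the pointed rank one Hopf algebras of nilpotent type of \cite{KR, WLZ}.

We regard every $\kk G$-module as an $H$-module on which $y$ acts as zero. Let $L$ be the one dimensional module with character $\chi^{-1}$. For $0\leq j\leq n$, the \emph{Jordan block} $M_j$ is the space $\kk[x]/(x^j)$ with the action
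$$y\cdot x^k=x^{k+1},\qquad h\cdot x^k=\chi(h)^{-k}x^k.$$
Thus $M_0=0$ and $M_1$ is the trivial module. If $V$ is a $\kk G$-module, then $y$ acts on $V\otimes M_j$ as $1\otimes y$.

\begin{lem}\label{ext}
Let $V$ be a $\kk G$-module, $M$ an $H$-module and $f:V\to M$ a $\kk G$-linear map with $y^jf(V)=0$. Then $v\otimes x^k\mapsto y^kf(v)$ defines an $H$-linear map $V\otimes M_j\to M$.
\end{lem}

\begin{proof}
The map is well defined and commutes with $y$ because $y^jf(V)=0$. It commutes with $h\in G$ because $hy^k=\chi(h)^{-k}y^kh$.
\end{proof}

For an $H$-module $M$, let $K_j$ be the kernel of $y^j$ on $M$, so that $0=K_0\subseteq\cdots\subseteq K_n=K_{n+1}=M$. The subspaces $K_j$ and $yK_{j+1}\subseteq K_j$ are $G$-stable. Hence we have $\kk G$-modules
$$U_j(M)=K_j/(K_{j-1}+yK_{j+1}),\qquad 1\leq j\leq n,$$
and each $U_j$ commutes with direct sums.

\begin{theo}\label{jordan}
Let $M$ be an $H$-module and $V$ a $\kk G$-module. Then
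\begin{enumerate}
\item $M\cong\bigoplus_{i=1}^nU_i(M)\otimes M_i$;
\item for $1\leq i,j\leq n$, the module $U_j(V\otimes M_i)$ is isomorphic to $V$ if $j=i$, and is zero otherwise.
\end{enumerate}
\end{theo}

\begin{proof}
(1) By Maschke's theorem, $K_{j-1}+yK_{j+1}$ has a $G$-stable complement $W_j\cong U_j(M)$ in $K_j$. Lemma \ref{ext} gives an $H$-linear map
$$\varphi:\bigoplus_{i=1}^nW_i\otimes M_i\to M,\qquad w\otimes x^k\mapsto y^kw.$$
The map $K_{j+1}/K_j\to K_j/K_{j-1}$ induced by $y$ is injective, and $W_j$ maps isomorphically onto a complement of its image. Since $K_{n+1}/K_n=0$, descending induction on $j$ shows that $\varphi$ induces a bijection
$$\bigoplus_{i\geq j}W_i\otimes x^{i-j}\longrightarrow K_j/K_{j-1},\qquad 1\leq j\leq n.$$
The domain of $\varphi$ is the direct sum of the $n$ spaces on the left, so $\varphi$ is bijective.

(2) In $M=V\otimes M_i$ we have $yK_{j+1}=K_j$ for $j<i$, and $K_{j-1}=K_j$ for $j>i$. For $j=i$ the quotient is $M/yM\cong V$.
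\end{proof}

\section{\bf Two Clebsch-Gordan formulas}

In this section we tensor a Jordan block with a $\kk G$-module and with $M_2$. Both formulas come from Lemma \ref{ext}.

\begin{prop}\label{comm}
For every $\kk G$-module $V$, we have $V\otimes M_j\cong M_j\otimes V$.
\end{prop}

\begin{proof}
In $M_j\otimes V$ we have $y^k(1\otimes v)=x^k\otimes g^kv$. So Lemma \ref{ext}, applied to $v\mapsto1\otimes v$, gives the bijective $H$-linear map $v\otimes x^k\mapsto x^k\otimes g^kv$.
\end{proof}

\begin{prop}\label{rule}
We have
$$M_2\otimes M_j\cong\begin{cases}M_{j+1}\oplus(L\otimes M_{j-1}),&1\leq j<n,\\ M_n\oplus(L\otimes M_n),&j=n.\end{cases}$$
\end{prop}

\begin{proof}
Both sides have dimension $2j$, so it suffices to map the right side onto the left side. In $M_2\otimes M_j$, put $u=1\otimes1$ and $v=x\otimes1$. The group $G$ fixes $u$ and acts on $v$ and $yu$ by $\chi^{-1}$. Since $y(1\otimes x^k)=1\otimes x^{k+1}+q^{-k}x\otimes x^k$, induction on $k\geq1$ gives
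\begin{equation}\label{powers}
y^kv=x\otimes x^k,\qquad y^ku=1\otimes x^k+c_k\,y^{k-1}v,
\end{equation}
where $c_k=1+q^{-1}+\cdots+q^{1-k}$. Hence $u$ and $v$ generate $M_2\otimes M_j$.

If $j=n$, then $y^nu=y^nv=0$, and Lemma \ref{ext} applied to $\kk u$ and $\kk v$ gives the required surjection.

If $j<n$, then $c_j\neq0$ because $q$ has order $n$. So $u$ and $w=yu-c_jv$ are also generators. Taking $k=j$ in (\ref{powers}) gives $y^jv=0$ and $y^ju=c_jy^{j-1}v$. Therefore $y^{j+1}u=0$ and $y^{j-1}w=0$. As $G$ acts on $w$ by $\chi^{-1}$, Lemma \ref{ext} again gives the required surjection.
\end{proof}

\section{\bf The presentation of the Green ring}

In this section we translate the preceding results into ring theory. The Green ring $r(H)$ is the abelian group generated by the isomorphism classes $[M]$ of $H$-modules, subject to $[M\oplus N]=[M]+[N]$. Its product is $[M][N]=[M\otimes N]$. The commutative ring $R=r(\kk G)$ maps into $r(H)$, and this map is injective since restriction to $\kk G$ is a left inverse. Put $a=[L]\in R$ and $m_j=[M_j]$.

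The Dickson polynomials $F_j=F_j(a,z)$ are defined by
$$F_0=0,\qquad F_1=1,\qquad F_{j+1}=zF_j-aF_{j-1}.$$
For $j\geq1$, the polynomial $F_j$ is monic of degree $j-1$ in $z$.

\begin{theo}\label{green}
There is an isomorphism of rings
$$R[z]\big/\big((1+a-z)F_n(a,z)\big)\longrightarrow r(H)$$
which is the identity on $R$ and sends $z$ to $m_2$. It sends $F_j(a,z)$ to $m_j$ for $1\leq j\leq n$. In particular, $r(H)$ is commutative.
\end{theo}

\begin{proof}
By Theorem \ref{jordan}, the additive maps
$$(b_j)_j\mapsto\sum_jb_jm_j\qquad\text{and}\qquad[M]\mapsto([U_j(M)])_j$$
are mutually inverse bijections between $R^n$ and $r(H)$. Thus $m_1,\dots,m_n$ is a basis of the left $R$-module $r(H)$.

By Proposition \ref{comm}, $m_2$ commutes with $R$, so $z\mapsto m_2$ defines a ring homomorphism $R[z]\to r(H)$. Proposition \ref{rule} says that
$$m_{j+1}=m_2m_j-am_{j-1}\quad(1\leq j<n),\qquad(1+a-m_2)m_n=0.$$
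So $F_j\mapsto m_j$ for $j\leq n$, and $(1+a-z)F_n\mapsto0$. This last polynomial is, up to sign, monic of degree $n$. Hence $F_1,\dots,F_n$ is an $R$-basis of the quotient ring. The induced map takes a basis to a basis, so it is an isomorphism.
\end{proof}

This completes the proof of (\ref{main}). The rest of the paper draws consequences.

\begin{rem}
By Theorem \ref{jordan}, the indecomposable $H$-modules are exactly the modules $V\otimes M_j$ with $V$ a simple $\kk G$-module and $1\leq j\leq n$, and these are pairwise non-isomorphic. The simple ones are those with $j=1$. Hence $R$ is also the Grothendieck ring $G_0(H)$.
\end{rem}

The polynomials $F_j$ have integer coefficients as polynomials in $a$ and $z$. For indeterminates $\alpha,\beta$, the recursion gives
\begin{equation}\label{binet}
(\alpha-\beta)F_j(\alpha\beta,\alpha+\beta)=\alpha^j-\beta^j.
\end{equation}
This yields the general formula of \cite[Proposition 4.2]{WLZ} without a further induction.

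\begin{cor}
Let $1\leq i\leq j\leq n$ and $p=\max\{i+j-1-n,-1\}$. Then
$$m_im_j=\sum_{t=0}^{p}a^tm_n+\sum_{t=p+1}^{i-1}a^tm_{i+j-1-2t}.$$
\end{cor}

\begin{proof}
Write $a=\alpha\beta$ and $z=\alpha+\beta$. For $0\leq s\leq n$, equation (\ref{binet}) gives
$$F_iF_j=\sum_{t=0}^{i-1}a^tF_{i+j-1-2t},\qquad F_{n+s}+a^sF_{n-s}=(\alpha^s+\beta^s)F_n.$$
Here $\alpha^s+\beta^s$ is an integer polynomial in $a$ and $z$ whose value at $z=1+a$ is $1+a^s$. So the second expression maps to $(1+a^s)m_n$ in $r(H)$. For $0\leq t<p/2$, take $s=p-2t$. The terms with indices $t$ and $p-t$ in the first sum then contribute $(a^t+a^{p-t})m_n$ together. Every unpaired term is already of the stated form.
\end{proof}

\section{\bf The Jacobson radical of the Green ring}

In this section $\kk$ is algebraically closed of characteristic zero, so $R$ is a ring of $\kk$-valued functions on $G$. Let $l$ be the order of $\chi$. For a positive multiple $d$ of $n$, put
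$$\sigma=1+a+\cdots+a^{n-1},\qquad\theta_d=(1-a)(1+a^n+\cdots+a^{d-n}).$$
It is stated in \cite[Theorem 5.4]{WLZ} that $\theta_lm_n$ generates the Jacobson radical $J$ of $r(H)$. The argument there compares ranks over $\Z$, which shows only that this ideal has finite index in $J$. We determine when equality holds.

Tensoring with $L$ permutes the simple $\kk G$-modules. Let $V_1,\dots,V_e$ represent the orbits, and let $d_i$ be the length of the orbit of $V_i$. Then $d_i$ divides $l$. Moreover $n$ divides $d_i$, since $g$ acts on each simple module by a scalar, and tensoring with $L$ multiplies that scalar by $q^{-1}$.

\begin{theo}\label{rad}
We have
$$J=\Ann_R(\sigma)\,m_n=\bigoplus_{i=1}^e\Z[a]\,\theta_{d_i}[V_i]\,m_n.$$
The element $\theta_lm_n$ generates $J$ if and only if $d_i=l$ for all $i$. This holds, for example, if $G$ is abelian or $l=n$.
\end{theo}

\begin{proof}
In a finitely generated commutative ring, the Jacobson radical is the set of nilpotent elements \cite[Theorem 4.19]{Ei}. By Theorem \ref{green}, and since $F_n$ is monic, evaluation of characters gives an embedding
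$$r(H)/(m_n)\cong R[z]/(F_n(a,z))\hookrightarrow\prod_{h\in G}\kk[z]/\big(F_n(\chi(h)^{-1},z)\big).$$
Let $\zeta$ be a primitive $2n$-th root of unity. For $\tau\in\kk^\times$, equation (\ref{binet}) shows that $F_n(\tau^2,z)$ has the $n-1$ distinct roots $\tau(\zeta^k+\zeta^{-k})$, $1\leq k<n$. So the product above is reduced, and $J\subseteq(m_n)$.

Since $m_2m_n=(1+a)m_n$, we have $(m_n)=Rm_n$ and $m_n^2=F_n(a,1+a)m_n=\sigma m_n$. Thus $(bm_n)^k=b^k\sigma^{k-1}m_n$ for $b\in R$. As $R$ is reduced, $bm_n$ is nilpotent exactly when $b\sigma=0$. This is the first equality.

Next, $R=\bigoplus_i\Z[a][V_i]$, and the $i$-th summand is isomorphic to $\Z[X]/(X^{d_i}-1)$, with $a$ acting as $X$. The identity $\sigma\theta_{d_i}=1-a^{d_i}$ holds already in $\Z[X]$. So the annihilator of $\sigma$ in this summand is the non-zero free abelian group $\Z[a]\theta_{d_i}[V_i]$, which gives the second equality. The last assertion follows from $(\theta_lm_n)=R\theta_lm_n$ and $\theta_l[V_i]=(l/d_i)\,\theta_{d_i}[V_i]$.
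\end{proof}

The first equality identifies $J$ with the kernel of the Cartan map. Compare the corresponding statement for non-nilpotent type in \cite{WLZ2}. In general no single element generates $J$.

\begin{exa}
Let $D$ be the dihedral group of order $8$. Its irreducible characters are $1,\lambda,\nu,\lambda\nu,\rho$, with $\lambda^2=\nu^2=1$, $\lambda\rho=\nu\rho=\rho$ and $\rho^2=(1+\lambda)(1+\nu)$. Take $G=\langle g\rangle\times D$ with $g$ of order $3$, and $\chi^{-1}=\omega\lambda$, where $\omega$ is a non-trivial character of $\langle g\rangle$. Then $n=3$ and $l=6$, and the orbits of $1,\nu,\rho$ have lengths $6,6,3$.

Here $\theta_6=(1-\omega)(1+\lambda)$ and $\theta_3\rho=(1-\omega)\rho$. By Theorem \ref{rad}, $J\cong A\otimes_\Z B$ as a module over $R=\Z\langle\omega\rangle\otimes_\Z r(\kk D)$, where
$$A=(1-\omega)\Z\langle\omega\rangle,\qquad B=\Z(1+\lambda)\oplus\Z(1+\lambda)\nu\oplus\Z\rho.$$
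The module $A/2A$ is one dimensional over $\mathbb{F}_4=\Z\langle\omega\rangle/(2,1+\omega+\omega^2)$. Send the three basis elements of $B$ to $(1,0)$, $(1,0)$ and $(0,1)$ in $\mathbb{F}_2^2$. This surjection is $r(\kk D)$-linear if $\lambda$ and $\nu$ act on $\mathbb{F}_2^2$ as $1$ and $\rho$ acts as $0$. Hence $J$ has a quotient $\mathbb{F}_4^2$ on which $R$ acts by scalars, so $J$ is not a cyclic $R$-module. Since $m_2$ acts on $J$ as $1+a\in R$, the ideal $J$ of $r(H)$ is not principal.
\end{exa}

\end{document}
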